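\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,esint,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\BB}{\mathbf B}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Spectral inequalities under one-sided curvature bounds]{Uniform spectral inequalities from thick sets on manifolds with a one-sided curvature bound}
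\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deleporte, Lagac\'e and Rouveyrol proved that thick sets support a uniform spectral inequality when the sectional curvature is bounded on both sides. We show that either bound can be dropped, provided that local covers have almost Euclidean volume at some fixed scale, a condition which is automatic in their setting. The metrics in this class may degenerate to conical singularities and have no uniform modulus of continuity. On all noncollapsed manifolds with sectional curvature bounded below, or with bounded Ricci curvature, we show that thickness is equivalent to a spectral inequality with constant $e^{C(\Lambda+1)^a}$. Finally, on arbitrarily collapsed manifolds of bounded curvature, the exponential rate in the spectral inequality does not depend on the upper curvature bound.
\end{abstract}

\maketitle

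\section{Introduction}

\subsection{Spectral inequalities beyond bounded curvature}

Let $(M,g)$ be a smooth, complete, connected Riemannian manifold of dimension $d\ge2$, and let $\Pi_\Lambda$ be the spectral projector of $\sqrt{-\Delta_g}$ on $[0,\Lambda]$. A measurable set $\omega\subset M$ \emph{supports a spectral inequality of order $a$} with constant $C_{\rm spec}$ if
\begin{equation}\label{spec}\tag{Spec$_a$}
\|u\|_{L^2(M)}\le e^{C_{\rm spec}(\Lambda+1)^a}\|u\|_{L^2(\omega)}
\qquad\text{for all }\Lambda>0,\ u\in\Ran\Pi_\Lambda .
\end{equation}
The case $a=1$ is the classical inequality, which goes back to Lebeau and Robbiano \cite{LR}. The set $\omega$ is \emph{$(R,\eps)$-thick} if
\begin{equation}\label{thick}\tag{Thick}
\vol(\omega\cap B_x(R))\ge\eps\vol B_x(R)\qquad\text{for all }x\in M,
\end{equation}
and \emph{thick} if this holds for some $R>0$ and $\eps\in(0,1)$.

Thickness is necessary for a spectral inequality of order one when the Ricci curvature is bounded below \cite{DR}. Deleporte, Lagac\'e and Rouveyrol \cite{DLR} showed that it is sufficient when $|\sec|\le\kappa$, with a constant that does not involve the injectivity radius. They asked how far this equivalence extends, and which geometric quantities the constant depends on. Their proof needs both curvature bounds, because it rests on local covers in which the metric is uniformly Lipschitz. Our aim is to do without Lipschitz metrics.

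A \emph{local cover} of radius $\rho$ at $x$ is a local isometry $p:(\widetilde M,o)\to(M,x)$, where $\widetilde M=B_o(\rho)$ is a Riemannian ball whose smaller concentric closed balls are compact. One example is $B_x(\rho)$ itself. In the absence of conjugate points, another is the \emph{normal cover}: the ball of radius $\rho$ in $T_xM$, with the metric $\exp_x^*g$. Let $v_d$ be the volume of the Euclidean unit ball.

\begin{definition}\label{def:pinched}
We say that $M$ is \emph{$\delta$-pinched at scale $\rho$} if every $x\in M$ satisfies at least one of the following conditions.
\begin{itemize}
\item[(P$_-$)] Some local cover of radius $\rho$ at $x$ has $\sec\ge-\delta\rho^{-2}$ and volume at least $(1-\delta)v_d\rho^d$.
\item[(P$_+$)] We have $\sec\le\delta\rho^{-2}$ on $B_x(\rho)$, and the normal cover of radius $\rho$ at $x$ has volume at most $(1+\delta)v_d\rho^d$.
\end{itemize}
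\end{definition}

\begin{theorem}\label{thm:main}
For every $d\ge2$ there is $\delta>0$ with the following property. If $M$ is $\delta$-pinched at some scale $\rho$, then a measurable set supports a spectral inequality of order one if and only if it is thick. For $(R,\eps)$-thick sets one can take $C_{\rm spec}=C(d,\rho,R)/\eps$.
\end{theorem}

If $|\sec|\le\kappa$, the normal covers of radius $c(d)/\sqrt\kappa$ satisfy both conditions, so Theorem \ref{thm:main} contains the main theorem of \cite{DLR}. It also applies uniformly to smoothings of cones of angle close to $2\pi$, positively or negatively curved, and to their products with flat manifolds. A cone is not infinitesimally Euclidean at its vertex, so these metrics are not equicontinuous in any charts of fixed size.

On noncollapsed manifolds the pinching can be removed, at the price of a larger order.

\begin{theorem}\label{thm:noncollapsed}
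For $d\ge2$, $\kappa\ge0$ and $v>0$ there is $a\ge1$ with the following property. Assume that $\vol B_x(1)\ge v$ for all $x$, and that either $\sec\ge-\kappa$ or $|\Ric|\le\kappa$. Then a measurable set supports a spectral inequality of order $a$ if and only if it is thick. For $(R,\eps)$-thick sets, $C_{\rm spec}$ depends only on $d,\kappa,v,R,\eps$.
\end{theorem}

With no assumption on volumes, the upper curvature bound still disappears from the exponential rate.

\begin{theorem}\label{thm:rate}
Let $\kappa,K\ge0$ and assume that $-\kappa\le\sec\le K$. If $\omega$ is $(R,\eps)$-thick, then
\[
\|u\|_{L^2(M)}\le C(d,\kappa,K,R,\eps)\,e^{C_0\Lambda/\eps}\,\|u\|_{L^2(\omega)}\qquad\text{for all }u\in\Ran\Pi_\Lambda,
\]
where $C_0$ depends only on $d,\kappa,R$. If $\kappa=0$, one can take $C_0=C(d)R$.
\end{theorem}

\subsection{Applications to observability and control theory}

Null-controllability of the heat equation from $\omega$ in time $T$ is dual to the inequality
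\begin{equation}\label{obs}\tag{Obs}
\|e^{T\Delta_g}u\|_{L^2(M)}^2\le C_{\rm obs}(T)^2\int_0^T\|e^{t\Delta_g}u\|_{L^2(\omega)}^2\,dt,\qquad u\in L^2(M).
\end{equation}
By \cite[Theorem 2.2]{Mil}, a spectral inequality with constant $C'e^{C\Lambda}$ implies \eqref{obs} with $C_{\rm obs}(T)\le C''e^{cC^2/T}$, where $c$ is universal and $C''$ depends on $C$ and $C'$. Together with Lemma \ref{lem:necessity} below, this gives the following.

\begin{corollary}
Under the assumptions of Theorem \ref{thm:main}, the heat equation is null-controllable from $\omega$, in some time or equivalently in every time, if and only if $\omega$ is thick. The cost is at most $e^{C(1+1/T)}$ with $C=C(d,\rho,R,\eps)$. Under the assumptions of Theorem \ref{thm:rate},
\[
\limsup_{T\to0}T\log C_{\rm obs}(T)\le C(d,\kappa,R)\,\eps^{-2}.
\]
\end{corollary}

In the setting of Theorem \ref{thm:noncollapsed}, the same result of \cite{Mil} gives null-controllability of $\partial_t+(-\Delta_g)^m$ from thick sets when $2m>a$. We do not prove that one can take $a=1$, or even $a<2$. Theorem \ref{thm:noncollapsed} therefore falls short of null-controllability for the heat equation itself.

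\subsection{Further remarks and comparison to existing results}

Thickness was identified as the right condition on $\R^d$ in \cite{EV,WWZZ}. Measurable subsets of compact manifolds were treated in \cite{BM}, and hyperbolic surfaces in \cite{DR}. Under a lower Ricci bound alone there is a low-frequency result \cite{RT}. We make no claim about high frequencies under that hypothesis.

The results of \cite{BM,DLR} use the propagation of smallness of Logunov and Malinnikova \cite{LM}, which requires Lipschitz coefficients. It is not available here, and the difficulty of unique continuation under a one-sided curvature bound is discussed in \cite{DZ}. For noncollapsed limits with bounded Ricci curvature, qualitative unique continuation for waves is proved in \cite{HL}. Theorem \ref{thm:rate} may be compared with the examples of \cite{LL}, which show that the small-time cost of control cannot be bounded in terms of the distance to $\omega$ alone. Volume conditions on local covers, as in Definition \ref{def:pinched}, come from the theory of collapse; see \cite{HKRX}.

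\subsection{Summary of the proof}

Section \ref{sec:geometry} constructs charts in which the Christoffel symbols, though unbounded, are dominated by the Hessian of a convex function $\psi$ with small gradient. This is a quantitative form of the calculus in distance coordinates of \cite{BGP,Per,LN}. We then show that on an ellipsoid where $\psi$ is nearly affine, however eccentric, the Laplacian is nearly Euclidean in suitable coordinates. These are modelled on the almost linear coordinates of Jost and Karcher \cite{JK}.

In Section \ref{sec:elliptic} we add a large multiple of $\psi$ to a Carleman weight. The weight hardly changes, but it gains convexity at the places and in the directions where the metric is rough. We regularise $\psi$ by a log-Laplace transform, as in the entropic barrier of Bubeck and Eldan \cite{BE}, so that its Hessian defines a slowly varying family of ellipsoids. On each ellipsoid the Euclidean Carleman identity \cite{Hor} is enough. This yields an almost monotonicity of the doubling index over a long but bounded range of scales. We pass to measurable sets by a variant of the combinatorial method of \cite{Log,LM}, which uses a stopping time and needs only this bounded range.

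Section \ref{sec:proofs} concludes by harmonic extension and a covering argument, following the scheme of \cite{DLR}.

\section{Geometric preliminaries}\label{sec:geometry}

In this section $C$ depends only on the dimension. We write $\B_\rho$ for the Euclidean ball of radius $\rho$ about $0$, $D$ for Euclidean derivatives, and $\nabla$, $\Hess$ for Riemannian ones. Norms of vectors and matrices in a chart are Euclidean, and $d_p=\dist(p,\cdot)$.

\subsection{Tame charts and volume bounds}

\begin{definition}
Let $\delta>0$ be small. A smooth metric $g$ on $\B_\rho\subset\R^n$, with Christoffel symbols $\Gamma$, is \emph{$\delta$-tame} if
\begin{enumerate}[(T1)]
\item $|g-I|\le\delta$;
\item there is a smooth convex function $\psi$ with $|D\psi|\le\delta$ and $|\Gamma(V,V)|\le D^2\psi(V,V)$ for all $V\in\R^n$;
\item either $\Ric\ge-\delta\rho^{-2}$ on $\B_\rho$, or $\sec\le\delta\rho^{-2}$ on $\B_\rho$.
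\end{enumerate}
A \emph{$\delta$-tame chart} of radius $\rho$ at $x\in M$ is a local isometry from such a ball to $M$ that sends $0$ to $x$. It need not be injective.
\end{definition}

Tameness is preserved by dilations, by restriction to smaller balls with any centre, and by taking the product with a line.

Along a geodesic $\gamma$ we have $\gamma''=-\Gamma(\gamma',\gamma')$ and $(\psi\circ\gamma)''=D^2\psi(\gamma',\gamma')+D\psi\cdot\gamma''$. Hence
\begin{equation}\label{eq:geod}
|\gamma''|\le2(\psi\circ\gamma)''.
\end{equation}
This remains true if a tangent affine function is subtracted from $\psi$. In particular the velocity of a geodesic is almost constant, and there are no geodesic loops. In the second case of (T3), Klingenberg's lemma then shows that a point $p\in\B_{3\rho/4}$ has no cut point within distance $\rho/100$. Laplacian comparison therefore gives, in both cases,
\begin{equation}\label{eq:lap}
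\pm\big(n-\tfrac12\Delta_gd_p^2\big)\ge-C\delta\qquad\text{on }B_p(\rho/100),\quad p\in\B_{3\rho/4},
\end{equation}
in the sense of distributions. The sign is $+$ in the first case of (T3) and $-$ in the second.

Integrals descend from local covers by the counting argument of \cite[\S2.3]{DLR}.

\begin{lemma}\label{lem:count}
Let $p$ be a local cover at $x$ of radius larger than $3r$. There is an integer $k\ge1$ such that, for every measurable $f\ge0$,
\[
\int_{B_o(r)}f\circ p\le k\int_{B_x(r)}f\le\int_{B_o(3r)}f\circ p .
\]
\end{lemma}

\begin{proof}
Join $y,z\in B_x(r)$ by a path of length less than $2r$. Lifting this path injects $p^{-1}(y)\cap B_o(r)$ into the finite set $p^{-1}(z)\cap B_o(3r)$. Take $k=\max_y\#(p^{-1}(y)\cap B_o(r))$.
\end{proof}

In a tame chart of radius $4r$, the balls $B_o(r)$ and $B_o(3r)$ have comparable volumes. Applying the lemma to $f$ and to $1$ gives the first inequality below. The second is the special case $f=\mathbf 1_{B_x(r/2)}$:
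\begin{equation}\label{eq:descend}
\fint_{B_o(r)}f\circ p\le C\fint_{B_x(r)}f,\qquad \vol B_x(r)\le C\vol B_x(r/2).
\end{equation}

\subsection{Existence of tame charts}

\begin{proposition}\label{prop:tame}
For every $\delta'>0$ there are $\delta,c>0$, depending on $d$ and $\delta'$, such that $M$ has a $\delta'$-tame chart of radius $c\rho$ at each point $x$ satisfying {\rm(P$_-$)} or {\rm(P$_+$)}. The same holds if $|\Ric|\le\delta\rho^{-2}$ on $B_x(\rho)$ and $\vol B_x(\rho)\ge(1-\delta)v_d\rho^d$.
\end{proposition}

\begin{proof}
Normalise $\rho=1$. In the Ricci case, Anderson's theorem \cite{And} gives harmonic coordinates of definite size with $g(0)=I$ and $|Dg|\le C$. It suffices to take $\psi=C|x|^2$ on a small ball. In the other cases we work on the cover, and $o(1)$ denotes a quantity that tends to $0$ with $\delta$ and $c$. Under (P$_+$), the ball $B_o(1/4)$ is convex and uniquely geodesic \cite[Lemma 2.4.2]{Jost}, so triangle comparison applies near $o$ in both cases. Put $l=1/100$.

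\emph{Step 1: distances.} Let $U$ be the part of the unit ball of $T_o\widetilde M$ that precedes the cut locus. The Jacobian of $\exp=\exp_o$ on $U$ is at most $1+o(1)$ under (P$_-$), and at least $1-o(1)$ under (P$_+$). By the volume assumption, this Jacobian, extended by zero, is $o(1)$-close to $1$ in $L^1(\B_1)$. We claim that
\begin{equation}\label{eq:GH}
\dist(\exp v,\exp w)=|v-w|+o(1)\qquad(v,w\in U\cap\B_{2l}).
\end{equation}

Under (P$_-$), Toponogov's theorem gives the upper bound. Suppose that the distance is at most $|v-w|-\alpha$ for a fixed $\alpha>0$, and let $s=|v-w|/2$. The Euclidean balls of radius $s$ about $v$ and $w$ are disjoint, so their intersections with $U$ are mapped onto a set of volume $2v_ds^d-o(1)$. This set lies in the union of two geodesic balls of radius $s+o(1)$. Each has volume at most $v_ds^d+o(1)$. Their intersection contains a ball of radius $\alpha/2$, whose volume is bounded below by Bishop--Gromov. This is a contradiction.

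Under (P$_+$), the map $\exp^{-1}$ is $(1+o(1))$-Lipschitz and geodesic balls of radius $s$ have volume at least $v_ds^d-o(1)$. The same argument applies with the roles of $\widetilde M$ and $T_o\widetilde M$ exchanged.

\emph{Step 2: angles.} Choose $q_i^\pm=\exp v_i^\pm$ with $v_i^\pm\in U$ and $v_i^\pm=\pm le_i+o(1)$. For $z\in B_o(3c)$, let $\xi_i^\pm$ be the direction at $z$ of any minimising geodesic to $q_i^\pm$. Then
\begin{equation}\label{eq:angles}
\xi_i^-=-\xi_i^++o(1),\qquad\langle\xi_i^+,\xi_j^+\rangle=\delta_{ij}+o(1).
\end{equation}
Under (P$_-$) this holds because angles are at least the comparison angles, which are $\pi-o(1)$ and $\pi/2+o(1)$ by \eqref{eq:GH}. Under (P$_+$), prolong the geodesic from $q_i^+$ to $z$ by a length $l$. By \eqref{eq:GH} it ends within $o(1)$ of $q_i^-$. Angles are now at most the comparison angles, which gives first $\xi_i^-=-\xi_i^++o(1)$ and then $\langle\xi_i^+,\xi_j^\pm\rangle\ge-o(1)$ for $i\ne j$.

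\emph{Step 3: the chart.} Let $f_i^\pm$ be the distance to $q_i^\pm$. Under (P$_+$) these functions are smooth and convex near $o$, and we set $\varsigma=-1$. Under (P$_-$) they are semiconcave, and we set $\varsigma=1$. In this second case we replace them by Riemannian convolutions at a very small scale \cite{GW}. In both cases $\nabla f_i^\pm=-\xi_i^\pm+o(1)$ on $B_o(2c)$, and
\[
E_i^\pm:=Cg-\varsigma\Hess f_i^\pm\ge0 .
\]

Let $x^i$ be the function $(f_i^--f_i^+)/2$ minus its value at $o$. By \eqref{eq:angles}, the differential of $(x^1,\dots,x^d)$ is almost an isometry. Lifting rays gives a smooth right inverse on $\B_c$, which is our chart. It satisfies (T1) and (T3).

Since $\Gamma^i=-\Hess x^i=\varsigma(E_i^--E_i^+)/2$, we have $|\Gamma(V,V)|\le E(V,V)/2$, where $E=\sum_i(E_i^++E_i^-)$. The function $\psi_0=-\varsigma\sum_i(f_i^++f_i^-)$ has gradient $o(1)$, and
\[
D^2\psi_0=\Hess\psi_0+D\psi_0\cdot\Gamma\ge E/2-CI .
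\]
Thus $\psi=\psi_0+C|x|^2$ satisfies (T2).
\end{proof}

\subsection{Good coordinates on ellipsoids}

The next proposition will be applied after a dilation which makes the wavelength equal to one. Its constants do not depend on the eccentricity of the ellipsoid.

\begin{proposition}\label{prop:coord}
Let $\delta$ and $\eta$ be small in terms of $n$, and let $g$ be $\delta$-tame on $\B_\rho$. Let $S$ be an ellipsoid centred at $x_0\in\B_{\rho/2}$, which contains the unit ball about $x_0$ and has diameter at most $\rho/C$. Assume that $\psi$ differs by at most $\eta$ from its tangent affine function at $x_0$ on the concentric dilate $20\sqrt n\,S$.

After an affine change of variables whose linear part is within $C\delta$ of an orthogonal matrix, we have $S=\{\sum x_i^2/a_i^2\le1\}$ with $\frac12\le a_1\le\dots\le a_n$. Moreover there is a bi-Lipschitz embedding $y:S\to\R^n$ such that, almost everywhere,
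\begin{gather}
|y-x|\le C\eta,\qquad|Dy-I|+|g-I|\le C\eta/a_1,\label{eq:y1}\\
|g(\nabla y^i,\nabla y^j)-\delta_{ij}|\le C\eta\,(1/a_i+1/a_j),\label{eq:y2}
\end{gather}
and, for every $f\in W^{1,1}$ supported in the interior of $S$,
\begin{equation}\label{eq:y3}
\Big|\int g(\nabla y^j,\nabla f)\,d\vol\Big|\le\frac{C(\eta+\delta)}{a_j}\,\|f\|_{W^{1,1}} .
\end{equation}
\end{proposition}

\begin{proof}
Diagonalise simultaneously the quadratic form defining $S$ and the Euclidean average of $g$ over $S$, so that this average becomes $I$. This changes $\delta$ and $\psi$ by bounded factors only. Subtract from $\psi$ its tangent function at $0$. Let $Q=\prod[-a_i,a_i]$, so that $S\subset Q\subset\sqrt nS$. By convexity,
\begin{equation}\label{eq:slope}
|\partial_i\psi|\le C\eta/a_i\qquad\text{on }10Q .
\end{equation}

\emph{Step 1: geodesics.} Let $\gamma:[0,1]\to\R^n$ be a minimising geodesic from $p$ to $x$, with $p,x\in2Q$, and put $\alpha=\int_0^1|\gamma''|$. Then $|\gamma'-(x-p)|\le\alpha$. Integrating \eqref{eq:geod} and using \eqref{eq:slope} at the endpoints,
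\[
\alpha\le2\big[D\psi\cdot\gamma'\big]_0^1\le C\sum_i\frac\eta{a_i}(a_i+\alpha).
\]
Hence $\alpha\le C\eta$. By the first variation formula,
\begin{equation}\label{eq:Z}
\nabla(d_p^2/2)=x-p+O(\eta)\qquad\text{almost everywhere on }2Q .
\end{equation}

\emph{Step 2: the metric.} We show that
\begin{equation}\label{eq:gij}
|g_{ij}-\delta_{ij}|\le C\eta/\min(a_i,a_j)\qquad\text{on }Q .
\end{equation}
Fix $j$, and let $Q_j$ be the centred box with half-sides $\min(a_i,a_j)$, $1\le i\le n$. For a symmetric form $b$, put $\|b\|_j=\sup_{V\in Q_j}|b(V,V)|$. By scaling and equivalence of norms, $\|b\|_j\le C\fint_{Q_j}|b(V,V)|\,dV$.

We have $\partial_Wg(V,V)=2g(\Gamma(W,V),V)$. Polarising (T2) therefore gives, for $V\in Q_j$,
\begin{equation}\label{eq:dg}
|\partial_Wg(V,V)|\le Ca_j\,D^2\psi(V,V)^{1/2}\,D^2\psi(W,W)^{1/2}.
\end{equation}
For $z\in4Q$, $W\in3Q$ and $V\in Q_j$, the bound \eqref{eq:slope} gives
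\begin{equation}\label{eq:hessint}
\int_0^1D^2\psi_{z+sW}(W,W)\,ds\le C\eta,\qquad\fint_{z+Q_j}D^2\psi(V,V)\le C\eta .
\end{equation}
For the second inequality, use $D^2\psi(V,V)\le n\sum_iV_i^2\partial_i^2\psi$ and integrate the $i$-th term in $x_i$.

Fix $x\in Q$. By \eqref{eq:dg}, \eqref{eq:hessint} and the Cauchy--Schwarz inequality,
\[
\fint_{x+Q_j}\|g(z+W)-g(z)\|_j\,dz\le C\eta a_j\qquad(W\in3Q).
\]
Average over $W$. Since $S\subset z+3Q$ and $\fint_Sg=I$, we obtain $\fint_{x+Q_j}\|g-I\|_j\le C\eta a_j$. Next, \eqref{eq:dg} and \eqref{eq:hessint} with $W=V$ give $|g_{x+V}(V,V)-g_x(V,V)|\le C\eta a_j$. Hence
\[
\|g(x)-I\|_j\le C\fint_{Q_j}|(g_{x+V}-I)(V,V)|\,dV+C\eta a_j\le C\eta a_j .
\]
Evaluating the form $g(x)-I$ on $a_ie_i$ and $a_je_j$, for $i\le j$, proves \eqref{eq:gij}.

\emph{Step 3: the coordinates.} Put $J_j=(d^2_{-a_je_j}-d^2_{a_je_j})/(4a_j)$. By \eqref{eq:Z}, $\nabla J_j=e_j+O(\eta/a_j)$. Lowering the index and using \eqref{eq:gij}, we get
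\[
\partial_iJ_j=\delta_{ij}+O\big(\eta/\min(a_i,a_j)\big).
\]
As $J_j$ is Lipschitz, the corresponding bounds on increments hold on every coordinate line. Let $\pi_j$ set the first $j$ coordinates to zero, and define
\[
y^j=J_j-J_j\circ\pi_j .
\]
The function $J_j\circ\pi_j$ has Lipschitz constant $O(\eta/a_j)$, so
\begin{equation}\label{eq:grady}
\nabla y^j=e_j+O(\eta/a_j).
\end{equation}
Also $|y^j-x_j|\le C\sum_{i\le j}a_i\cdot\eta/a_i\le C\eta$. Together with \eqref{eq:gij}, these bounds give \eqref{eq:y1} and \eqref{eq:y2}. Since $S$ is convex, $y$ is bi-Lipschitz.

\emph{Step 4: their Laplacians.} By a partition of unity, and by treating $f_+$ and $f_-$ separately, we may assume that $f\ge0$ is supported in a unit ball centred at some $z\in S$. For a vector field $X$, put $\mathcal I(X)=-\int X\cdot Df\,d\vol$. Since $\sqrt{\det g}=1+O(\delta)$, Euclidean integration by parts gives
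\[
\mathcal I(x-z)=n\int f\,d\vol+O(\delta)\|f\|_{W^{1,1}} .
\]
Apply \eqref{eq:Z} with $p_\pm=z\pm a_je_j$. This yields
\[
\mathcal I\big(\nabla(d_{p_\pm}^2/2)\big)-n\int f\,d\vol=\mp a_j\,\mathcal I(e_j)+O(\eta+\delta)\|f\|_{W^{1,1}} .
\]
By \eqref{eq:lap}, the two left-hand sides are either both at most $C\delta\|f\|_{L^1}$, or both at least $-C\delta\|f\|_{L^1}$. In either case $a_j|\mathcal I(e_j)|\le C(\eta+\delta)\|f\|_{W^{1,1}}$. Now \eqref{eq:y3} follows from \eqref{eq:grady}.
\end{proof}

\section{Elliptic tools}\label{sec:elliptic}

All functions are real valued from now on. This is no restriction in the theorems.

\subsection{A weighted maximum principle for tame metrics}

Let $n\ge2$ and $L\ge1$. A function $\phi\in C^3(\Omega)$ is \emph{$L$-pseudoconvex} if $|D\phi|\ge1/L$, its derivatives of orders $1,2,3$ are bounded by $L$, and
\[
D^2\phi(e,e)+D^2\phi(\xi,\xi)\ge1/L
\]
whenever $e=D\phi/|D\phi|$ and $\xi$ is a unit vector orthogonal to $e$.

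\begin{proposition}\label{prop:max}
There are $\delta_0,C>0$, depending only on $n$ and $L$, with the following property. Let $g$ be $\delta$-tame on $\B_\rho$, with $0<\delta\le\delta_0$. Let $\phi$ be $L$-pseudoconvex and let $w$ be $\Delta_g$-harmonic on an open set $\Omega\subset\B_{\rho/2}$. Then for $\alpha>0$ and $\tau\ge\tau_0(n,L,\delta,\rho,\alpha)$,
\[
\sup_\Omega|w|e^{\tau\phi}\le e^{C\delta\rho\tau}\sup\big\{|w(x)|e^{\tau\phi(x)}:x\in\Omega,\ \dist(x,\partial\Omega)<\alpha\big\},
\]
where the distance is Euclidean.
\end{proposition}

The proof uses two lemmas. The first regularises a convex function.

\begin{lemma}\label{lem:reg}
Let $\Psi$ be convex and $b$-Lipschitz on $\R^n$, and assume that its Legendre transform $\Psi^*$ is finite on some ball. There is a smooth convex function $F$ with
\[
|DF|\le b,\qquad|D^2F|\le b^2,\qquad|D^3F(v,v,v)|\le C\,D^2F(v,v)^{3/2},
\]
such that, whenever $D^2F_x(v,v)\le c$,
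\[
\tfrac12D^2F_x\le D^2F_{x+v}\le2D^2F_x,\qquad\Psi(x+v)+\Psi(x-v)-2\Psi(x)\le C .
\]
Here $c$ and $C$ depend only on $n$.
\end{lemma}

\begin{proof}
Put $F(x)=\log\int e^{k\cdot x-\Psi^*(k)}dk$. For fixed $x$, the function $V(k)=\Psi^*(k)+\Psi(x)-k\cdot x$ is convex and has minimum $0$. Consider the probability density proportional to $e^{-V}$, which is supported in $\{|k|\le b\}$. Its mean $\bar k$, its covariance $\Sigma$ and its third central moment are $DF_x$, $D^2F_x$ and $D^3F_x$. This gives the first two bounds.

An isotropic log-concave density is at most $Ce^{-c|k|}$ and has maximum at least $c$; see \cite[\S5]{LV}. Therefore
\[
V(k)\ge c\,|\Sigma^{-1/2}(k-\bar k)|-C,\qquad|D^3F_x(v,v',v')|\le C\,\Sigma(v,v)^{1/2}\,\Sigma(v',v').
\]
Integrating the second inequality along a segment, first with $v'=v$ and then with arbitrary $v'$, compares the Hessians at $x$ and $x+v$. When $\Sigma(v,v)$ is small, the first inequality gives
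\[
\Psi(x\pm v)-\Psi(x)\mp\bar k\cdot v=\sup_k\big(\pm(k-\bar k)\cdot v-V(k)\big)\le C .
\]
Adding the two signs concludes the proof.
\end{proof}

The second lemma is a Euclidean Carleman estimate that keeps track of an additional convex part $H$ of the weight. Unmarked norms are $L^2$ norms.

\begin{lemma}\label{lem:flat}
There are $\eps_0,C>0$, depending on $n$ and $L$, with the following property. Let $k\in\R^n$, and let $Z$ be a symmetric matrix, such that $1/L\le|k|\le L$, $|Z|\le L$, and
\[
Z(k,k)+Z(\xi,\xi)\ge|k|^2/L\qquad\text{whenever }\xi\perp k,\ |\xi|=|k| .
\]
Let $q$ be a quadratic polynomial with $D^2q=H+Z/\tau$, where $H\ge0$ and $|H|+1/\tau\le\eps_0$. Assume that $|Dq-k|\le\eps_0$ on an open set $U$. Put $\mu=|H|^2+1/\tau$ and $\|\cdot\|_*=\|e^q\cdot\|_{H^{-1}(\R^n)}$. If $f\in H^1$ has compact support at distance more than $2$ from $\R^n\setminus U$, then
\begin{equation}\label{eq:flat}
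X(f):=\int\Big(H(Df,Df)+\mu\big(f^2+|Df|^2\big)\Big)e^{2q}\le C\|\Delta f\|_*^2 .
\end{equation}
Moreover $f=f_0+f_1$, where $f_0$ is smooth, both terms are supported within distance $1$ of the support of $f$, and
\begin{equation}\label{eq:split}
\|e^q\Delta f_0\|+\|e^qf_1\|_{H^1}\le C\|\Delta f\|_*,\qquad\|e^q\partial_jf_0\|_{H^1}\le C\|e^q\partial_jf\| .
\end{equation}
\end{lemma}

\begin{proof}
Let $f_0=\theta*f$, where $\theta$ is a radial mollifier supported in $\B_1$. Then $f_1=G*\Delta f$, where $G$ is the fundamental solution of $\Delta$ minus its convolution with $\theta$. The kernel $G$ is supported in $\B_1$ by the mean value property, and $|\widehat G(\xi)|\le C(1+|\xi|^2)^{-1}$. This gives \eqref{eq:split} without weights. The weighted form follows by a partition of unity at unit scale, since $|Dq|\le2L$ on $U$.

As $X(f_1)\le C\|e^qf_1\|^2_{H^1}$, it remains to prove that $X(f_0)\le C\|e^q\Delta f_0\|^2$. Put
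\[
v=e^qf_0,\qquad\mathcal Sv=\Delta v+|Dq|^2v,\qquad\mathcal Av=-2Dq\cdot Dv-(\Delta q)v,
\]
and for a symmetric matrix $Y$ write $Y[v]=\int\big(Y(Dv,Dv)+Y(Dq,Dq)v^2\big)$. Since $q$ is quadratic, integration by parts gives
\[
\|e^q\Delta f_0\|^2=\|\mathcal Sv\|^2+\|\mathcal Av\|^2+4H[v]+4\tau^{-1}Z[v].
\]
The assumption on $Z$ implies, by compactness, that for all $\xi\in\R^n$
\[
c(1+|\xi|^2)\le Z(\xi,\xi)+Z(k,k)+C\big((|\xi|^2-|k|^2)^2+(k\cdot\xi)^2\big).
\]
Apply Plancherel's theorem, then replace $k$ by $Dq$ at the cost of $C\eps_0\|v\|^2_{H^1}$. We obtain $c\|v\|_{H^1}^2\le Z[v]+C(\|\mathcal Sv\|^2+\|\mathcal Av\|^2)$. Since $1/\tau$ is small, it follows that
\begin{equation}\label{eq:pos}
\|\mathcal Sv\|^2+H[v]+\tau^{-1}\|v\|_{H^1}^2\le C\|e^q\Delta f_0\|^2 .
\end{equation}

Let $e$ be a unit eigenvector of $H$ for the eigenvalue $|H|$. Multiplying the inequality
\[
\int(\partial_e^2q)v^2=-2\int(\partial_eq)\,v\,\partial_ev\le\int\big((\partial_ev)^2+(\partial_eq)^2v^2\big)
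\]
by $|H|$ gives $|H|^2\|v\|^2\le H[v]+C\tau^{-1}\|v\|^2$. Finally, $\|Dv\|^2\le C\|v\|^2+\|\mathcal Sv\|^2$ and $e^qDf_0=Dv-vDq$. So the left-hand side of \eqref{eq:pos} controls $X(f_0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:max}]
We choose, in this order, $\eta$ small, $T$ large, $\Theta$ large and $\delta_0$ small, all in terms of $n$ and $L$, and then $\tau_0$ large. In Steps 1 and 2, the constants $C$ depend only on $n$ and $L$, and not on these choices.

\emph{Step 1: the weight.} Dilate by $\tau$, keeping the names $g,\psi,w,\Omega$. Extend $\psi$ to a convex $\delta$-Lipschitz function on $\R^n$. Apply Lemma \ref{lem:reg} to $\Psi=\lambda(\psi+\delta|x|)$ with $\lambda=C/\eta$, and put
\[
\Phi(x)=\tau\phi(x/\tau)+\Theta F(x),\qquad H_x=\Theta D^2F_x,
\]
\[
S_x(t)=\{x+v:H_x(v,v)+|v|^2/\tau\le t^2\}.
\]
Both $|\Theta DF|\le2\Theta\lambda\delta$ and $|H|\le4\Theta\lambda^2\delta^2$ are as small as we wish. In particular $S_x(1)$ contains the unit ball about $x$.

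Let $\Omega'$ be the compact set of points of $\Omega$ at distance at least $\alpha\tau/2$ from $\partial\Omega$. Fix $x_0\in\Omega'$ and write $S(t)=S_{x_0}(t)$. This ellipsoid has diameter at most $2t\sqrt\tau$, which is negligible compared with $\alpha\tau$ and $\rho\tau$. For $\Theta$ large in terms of $T$, Lemma \ref{lem:reg} applies on $S(100\sqrt nT)$. There $H$ varies by a factor at most $2$, and $\psi$ is within $\eta$ of its tangent function at $x_0$.

Let $q$ be the Taylor polynomial of order two of $\Phi$ at $x_0$. On $S(5T)$ we have
\[
|\Phi-q|\le CT^3(\Theta^{-1/2}+\tau^{-1/2})\le1,\qquad|Dq-Dq(x_0)|\le CT\big(|H_{x_0}|+1/\tau\big)^{1/2}.
\]
Apply Proposition \ref{prop:coord} to $S=S(5T)$. Its affine change of variables is almost orthogonal, and $Dq(x_0)$ is close to $D\phi(x_0/\tau)$. So in the new variables $q$ satisfies the hypotheses of Lemma \ref{lem:flat} on $S(5T)$, with $H=H_{x_0}$ and with $2L$ in place of $L$. The semi-axes satisfy
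\begin{equation}\label{eq:axes}
\sum_j\frac{V_j^2}{a_j^2}\le\frac1{T^2}\Big(H(V,V)+\frac{|V|^2}\tau\Big),\qquad a_1^{-4}\le\frac{C\mu}{T^4}.
\end{equation}

\emph{Step 2: a local inequality.} Define
\[
\mathcal E(x)=\Big(H_x(\nabla w,\nabla w)+\big(|H_x|^2+1/\tau\big)\big(w^2+|\nabla w|^2\big)\Big)e^{2\Phi}.
\]
We claim that
\begin{equation}\label{eq:local}
\int_{S(T)}\mathcal E\le\frac C{T^2}\int_{S(4T)}\mathcal E .
\end{equation}

Use $y$ as coordinates, and regard $q$ as a polynomial in $y$. By \eqref{eq:y1}, the range of $y$ contains $S(4T)$, and $q(y)=\Phi(x)+O(1)$. Moreover the Euclidean gradient $D_yw$ differs from the vector $\nabla w$, written in the $x$ variables, by $O(|\nabla w|/a_1)$. Since $|H|a_1^{-2}\le C\mu$, the integrand of $X(w)$ in the $y$ variables is comparable to $\mathcal E$.

Write $g^{ij}=g(\nabla y^i,\nabla y^j)$ and $d\vol=\nu\,dy$, so that $\nu=1+O(\eta)$. Put
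\[
\mathcal L=\partial_i(\nu g^{ij}\partial_j\,\cdot\,),\qquad\beta^j=\partial_i(\nu g^{ij}),
\]
with summation over repeated indices. Then $\mathcal Lw=0$ weakly. A product of two $H^1$ functions belongs to $W^{1,1}$, so by \eqref{eq:y3} multiplication by $\beta^j$ maps compactly supported $H^1$ functions to $H^{-1}$, with norm at most $C(\eta+\delta)/a_j$.

For $f\in H^1$ supported in $S(3T)$, Lemma \ref{lem:flat} gives a decomposition $f=f_0+f_1$, and
\[
(\mathcal L-\Delta)f=(\nu-1)\Delta f_0+\nu(g^{ij}-\delta_{ij})\partial_i\partial_jf_0+\beta^j\partial_jf_0+\partial_i\big((\nu g^{ij}-\delta_{ij})\partial_jf_1\big).
\]
By \eqref{eq:y2} and \eqref{eq:split}, followed by \eqref{eq:axes} and \eqref{eq:flat},
\[
\|(\mathcal L-\Delta)f\|_*\le C(\eta+\delta)\Big(\|\Delta f\|_*+\sum_j\frac{\|e^q\partial_jf\|}{a_j}\Big)\le C(\eta+\delta)\|\Delta f\|_* .
\]
For $\eta$ and $\delta$ small this can be absorbed, so $X(f)\le C\|\mathcal Lf\|_*^2$.

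Take $f=\chi w$, where $\chi(y)$ equals $1$ on $S(2T)$, is supported in $S(3T)$, and satisfies $|\partial_j\chi|\le C/a_j$ and $|D^2\chi|\le C/a_1^2$. Then
\[
\mathcal Lf=2\nu g^{ij}\partial_i\chi\,\partial_jw+\nu g^{ij}(\partial_i\partial_j\chi)w+\beta^j(\partial_j\chi)w .
\]
Using \eqref{eq:y2} again, and taking the norms on the right over $S(3T)$, we find
\[
\|\mathcal Lf\|_*\le C\sum_j\frac{\|e^q\partial_jw\|}{a_j}+\frac C{a_1^2}\big(\|e^qw\|+\|e^qDw\|\big).
\]
By \eqref{eq:axes}, the square of the right-hand side is at most $CT^{-2}\int_{S(4T)}\mathcal E$. This proves \eqref{eq:local}.

\emph{Step 3: conclusion.} Let $\mathcal N(x)=\fint_{S_x(T)}\mathcal E$, and let $x_0$ maximise this continuous function on $\Omega'$. The ellipsoid $S_{x_0}(4T)$ is covered by $C(n)$ ellipsoids $S_x(T)$ with $x\in S_{x_0}(4T)$, all of comparable volume. If $S_{x_0}(4T)\subset\Omega'$, then \eqref{eq:local} gives $\mathcal N(x_0)\le CT^{-2}\mathcal N(x_0)$. For $T$ large this forces $\mathcal N(x_0)=0$.

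Otherwise $S_{x_0}(2T)$ lies in the collar $\Omega''=\{x\in\Omega:\dist(x,\partial\Omega)<\alpha\tau\}$. Caccioppoli's inequality on unit balls then gives $\mathcal N(x_0)\le C\sup_{\Omega''}w^2e^{2\Phi}$.

For $x\in\Omega'$, Moser's local bound on a unit ball gives $w(x)^2e^{2\Phi(x)}\le C\tau^{1+n/2}\mathcal N(x)$. Both of these estimates use only (T1) and the bound on $D\Phi$. Hence
\[
\sup_\Omega|w|e^\Phi\le C\tau^n\sup_{\Omega''}|w|e^\Phi .
\]
The oscillation of $\Theta F$ on $\Omega$ is at most $2\Theta\lambda\delta\rho\tau$, and $C\tau^n\le e^{\delta\rho\tau}$ for large $\tau$. The proposition follows.
\end{proof}

\subsection{Almost monotonicity of the doubling index}

We now work on $M\times\R$, whose balls are denoted by $\BB_P(r)$, and we identify $x\in M$ with $(x,0)$. For a nonzero harmonic function $w$, put
\[
m_P(r)=\log\sup_{\BB_P(r)}|w| .
\]
This is not $-\infty$, by classical unique continuation for the smooth metric $g$.

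\begin{proposition}\label{prop:mono}
Let $A\ge8$ and $P=(x,t)$. In each of the cases below, every bounded nonzero harmonic function on $\BB_P(8r)$ satisfies
\begin{equation}\label{eq:mono}
m_P(2s)-m_P(s)\le C_1\big(m_P(8r)-m_P(2r)\big)+C_2\qquad(r/A\le s\le r).
\end{equation}
\begin{enumerate}[(i)]
\item $M$ has a $\delta$-tame chart of radius $20r$ at $x$, with $\delta=\delta(d,A)$ small. Here $C_1=C_1(d)$ and $C_2=C_2(d,A)$.
\item $-\kappa\le\sec\le K$ and $r\le1$. Here $C_1=C_1(d,\kappa)$ and $C_2=C_2(d,\kappa,K,A)$.
\end{enumerate}
\end{proposition}

It is essential for what follows that $C_1$ depends neither on $A$ nor on $K$.

\begin{proof}
Rescale so that $r=1$, and write $m=m_P$. Let $\sn t=t$ in case (i). In case (ii), let $\sn t=\sinh(\sqrt\kappa t)/\sqrt\kappa$, read as $t$ if $\kappa=0$. With $\beta=1/\log(2A)$, define $h$ on $[1/(2A),8]$ by $h'(t)=-t^{-\beta}/\sn t$. Then
\begin{equation}\label{eq:h}
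h''+h'\,\frac{\sn'}{\sn}=\frac{\beta\,t^{-\beta-1}}{\sn t}>0 .
\end{equation}
Since $e^{-1}\le t^{-\beta}\le e$, we have $h(2)-h(6)\ge2c_1$ and $h(s/2)-h(2s)\le C$, with $c_1,C>0$ independent of $A$ and $K$. We claim that, for $\tau\ge\tau_0$ and $s\le t\le2$,
\begin{equation}\label{eq:three}
m(t)+\tau h(t)\le c_1\tau+\max\big\{m(s)+\tau h(s/2),\ m(8)+\tau h(6)\big\}.
\end{equation}

Assume this, and take $\tau=\tau_0+(m(8)-m(2)+1)/c_1$. With $t=2$, the inequality shows that the first entry of the maximum is the larger one. With $t=2s$, it then gives $m(2s)-m(s)\le(c_1+C)\tau$, which is \eqref{eq:mono}.

To prove \eqref{eq:three} in case (i), lift $w$ to the product chart. Apply Proposition \ref{prop:max} with $\Omega=\{0.6s<|x|<7\}$, $\phi=h(|x|)$ and $\alpha=0.1/A$. This weight is pseudoconvex by \eqref{eq:h}, with $L$ depending on $A$. By the maximum principle, the supremum defining $m(t)$ is attained at distance $t$ from $P$, at a point which has a lift of norm $(1+O(\delta))t$. So \eqref{eq:three} holds once $\delta$ is small in terms of $A$.

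In case (ii), it suffices to show that the maximum of $f=|w|e^{\tau h(d_P)}$ on $\{s/2\le d_P\le7\}$ cannot be attained at a point $P_0$ with $t_0=d_P(P_0)\in[s,6]$. In the rest of this proof, constants may depend on $d,\kappa,K,A$.

The normal cover at $P_0$ has harmonic coordinates of definite size in which the metric is bounded in $C^{1,1/2}$ \cite{JK}. After a quadratic change of variables, $g(0)=I$ and $|\Gamma(x)|\le C|x|^{1/2}$. Consequently $\exp_0^{-1}x=x+O(|x|^{5/2})$. Also the metric is $C\rho^{3/2}$-tame on $\B_\rho$ for small $\rho$, with $\psi=C\rho^{1/2}|x|^2$.

Let $e$ be the final direction of a minimising geodesic from $P$ to $P_0$. By Toponogov's theorem,
\[
d_P\le t_0+e\cdot x+\frac{\sn't_0}{2\sn t_0}\big(|x|^2-(e\cdot x)^2\big)+C|x|^{5/2}.
\]
Since $h$ is decreasing and satisfies \eqref{eq:h}, it follows that $h(d_P)\ge\phi+c|x|^2$ on a ball of definite size, where $\phi$ is a quadratic polynomial which is $L$-pseudoconvex there and has $\phi(0)=h(t_0)$. Proposition \ref{prop:max}, with $\Omega=\B_{\rho/2}$ and $\alpha=\rho/4$, gives
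\[
f(P_0)\le e^{\tau(C\rho^{5/2}-c\rho^2/16)}f(P_0).
\]
This is impossible if $\rho$ is fixed small enough and $\tau$ is large.
\end{proof}

\subsection{Propagation of smallness from measurable sets}

\begin{definition}
Let $C_1,C_2\ge1$. A pair $(x_0,r_0)\in M\times(0,\infty)$ is \emph{regular}, with constants $C_1,A,C_2$, if the following hold for all $P=(x,t)\in\BB_{x_0}(100r_0)$ and $r\le100r_0$.
\begin{enumerate}[(R1)]
\item $\vol B_x(2r)\le C_1\vol B_x(r)$.
\item Bounded nonzero harmonic functions on $\BB_P(8r)$ satisfy \eqref{eq:mono}.
\item Harmonic functions on $\BB_P(r)$ satisfy, for $s\le r$,
\[
\osc_{\BB_P(s)}w\le C_1(s/r)^{1/C_1}\sup_{\BB_P(r)}|w|,\qquad w(P)^2\le C_1\fint_{\BB_P(r)}w^2 .
\]
\end{enumerate}
\end{definition}

If $|w|\le1$ on $\BB_P(8r)$ and $\dist(P,P')\le r$, then \eqref{eq:mono} with $s=r$ gives
\begin{equation}\label{eq:chain}
-m_P(r)\le-(C_1+1)\,m_P(2r)+C_2\le-(C_1+1)\,m_{P'}(r)+C_2 .
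\end{equation}
This allows us to halve the radius of a ball, or to move its centre.

\begin{proposition}\label{prop:log}
For every $C_1$ there are $A$ and $C$, and for every $C_2$ there is $C_3=C_3(C_1,C_2)$, with the following property. Let $(x_0,r_0)$ be regular with constants $C_1,A,C_2$. Let $w\ne0$ be harmonic on $M\times\R$ and even in $t$, with $|w|\le1$ on $\BB_{x_0}(100r_0)$. Then $u=w(\cdot,0)$ satisfies
\[
\fint_{B_{x_0}(r_0)}\log\frac1{|u|}\le-C\,m_{x_0}(r_0)+C_3 .
\]
\end{proposition}

\begin{proof}
In this proof, constants denoted by $C$ depend only on $C_1$.

\emph{Step 1: Cauchy data.} Let $x\in B_{x_0}(4r_0)$ and $r\le r_0$. We show that, if $w$ is normalised so that $|w|\le1$ on $\BB_x(60r)$, then $\alpha=\sup_{B_x(r)}|u|$ satisfies
\begin{equation}\label{eq:cauchy}
\log(1/\alpha)\le C\big(C_2-m_x(6r)\big).
\end{equation}
On the upper half of $\BB_x(r)$, let $v$ be the weak solution of the Dirichlet problem with boundary values $\max(-\alpha,\min(w,\alpha))$. Then $|v|\le\alpha$, and $v$ is smooth up to the flat part of the boundary, where it equals $u$. Define
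\[
W(z,t)=\begin{cases}w(z,t)-v(z,t)/2,&t\ge0,\\ v(z,-t)/2,&t\le0.\end{cases}
\]
Since $\partial_tw=0$ on $\{t=0\}$, the values and the normal derivatives of the two pieces agree there. So $W$ is harmonic on $\BB_x(r)$. It is bounded by $2$, and by $\alpha$ on the lower half.

Apply \eqref{eq:chain} to $W/2$, with radius $r/20$ and centres $P=(x,-r/20)$, $P'=(x,0)$. This gives $|W|\le2e^{C_2}\alpha^{1/C}$ on $\BB_x(r/20)$. As $w$ is even, $|w|\le3e^{C_2}\alpha^{1/C}$ on that ball. Halving the radius $6r$ seven times with \eqref{eq:chain} now gives \eqref{eq:cauchy}.

\emph{Step 2: cubes.} Put $r_k=100^{-k}r_0$. By \cite[Theorem 2.1]{KRS}, which applies to every proper metric space, $M$ has nested Borel partitions into \emph{cubes}, such that a cube $Q$ of generation $k$ satisfies $B_{x_Q}(r_k/3)\subset Q\subset\overline{B_{x_Q}(r_k)}$ for some point $x_Q$. We consider only the cubes of generation $0$ that meet $B_{x_0}(r_0)$, and their descendants. Define
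\[
m_Q=m_{x_Q}(2r_k),\qquad\overline m_Q=m_{x_Q}(20r_k),\qquad N_Q=\overline m_Q-m_Q\ge0 .
\]
Let $Q'\subset Q$ lie $j$ generations below $Q$, with $100^j\le A$. Applying \eqref{eq:mono} at $x_{Q'}$ with $r=2r_k$ gives
\begin{equation}\label{eq:desc}
N_{Q'}\le C(N_Q+C_2),\qquad m_Q-m_{Q'}\le Cj(N_Q+C_2).
\end{equation}

By \eqref{eq:cauchy} with $r=r_k/3$, each cube $Q$ contains a point $x_Q^*$ such that
\begin{equation}\label{eq:star}
\log|u(x_Q^*)|\ge\overline m_Q-C(N_Q+C_2).
\end{equation}
Let $Q=Q^0\supset Q^1\supset\cdots$ be the successive cubes containing $x_Q^*$. We have $\overline m_{Q^{i+1}}\le m_{Q^i}$ and $m_{Q^i}\ge\log|u(x_Q^*)|$. Therefore
\[
\sum_iN_{Q^i}\le C(N_Q+C_2).
\]
For any $j\ge1$, one of the cubes $Q^0,\dots,Q^j$ thus has $N_{Q^i}\le C(N_Q+C_2)/j$. By \eqref{eq:desc}, every cube $Q'\subset Q^j$ at most $\log_{100}A$ generations below $Q$ satisfies
\begin{equation}\label{eq:drop}
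N_{Q'}\le CN_Q/j+CC_2 .
\end{equation}

\emph{Step 3: the index halves on average.} Fix a cube $Q_*$ and integers $j,l$, and take $A=100^{jl}$. For every cube $Q$ lying $0,j,\dots,(l-1)j$ generations below $Q_*$, mark its descendant $Q^j$. By (R1), $\vol Q^j\ge p\vol Q$ with $p=p(C_1,j)>0$.

Consider the cubes $Q'$ lying $jl$ generations below $Q_*$. Those inside a marked cube have $N_{Q'}\le CN_{Q_*}/j+CC_2$, by \eqref{eq:desc} and \eqref{eq:drop}. The others fill a proportion at most $(1-p)^l$ of $Q_*$, and have $N_{Q'}\le C(N_{Q_*}+C_2)$. Choosing $j$ and then $l$ large in terms of $C_1$, which fixes $A$, we obtain
\begin{equation}\label{eq:half}
\sum_{Q'}\frac{\vol Q'}{\vol Q_*}\,N_{Q'}\le\frac12N_{Q_*}+b,\qquad b=CC_2 .
\end{equation}

\emph{Step 4: stopping.} Choose $x$ uniformly at random in a cube $Q_0$ of generation $0$. Let $Q_i$ be the cube of generation $ijl$ containing $x$, and put $N_i=N_{Q_i}$. Call a cube $Q$ \emph{terminal} if $|u|\ge e^{m_Q}/3$ on $Q$, and let $\sigma$ be the first $i$ for which $Q_i$ is terminal. When $\sigma$ is finite, \eqref{eq:desc} gives
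\begin{equation}\label{eq:cost}
m_{Q_0}-\log|u(x)|\le\log3+C\sum_{i<\sigma}(N_i+b).
\end{equation}

If $N_Q\le4b$, then \eqref{eq:star} and the H\"older bound in (R3) show that $Q^i$ is terminal for all $i$ larger than a number depending on $C_1$ and $C_2$. By (R1), there are therefore $i_0$ and $p_0>0$, depending on $C_1$ and $C_2$, such that
\[
p_0\,\mathbb P(i<\sigma,\ N_i\le4b)\le\mathbb P(i<\sigma\le i+i_0).
\]
Summing over $i$, the expected number of $i<\sigma$ with $N_i\le4b$ is at most $i_0/p_0$.

For an integer $k$, put $\sigma_k=\min(\sigma,k)$ and $Y=\E\sum_{i<\sigma_k}N_i$. By \eqref{eq:half} and by the last remark, respectively,
\[
Y\le N_0+\frac Y2+b\,\E\sigma_k,\qquad\E\sigma_k\le\frac Y{4b}+\frac{i_0}{p_0}.
\]
Hence $Y+b\,\E\sigma_k\le5N_0+6bi_0/p_0$, uniformly in $k$. So $\sigma$ is almost surely finite. Since $N_0\le-m_{Q_0}$, taking the expectation of \eqref{eq:cost} gives
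\[
\fint_{Q_0}\log\frac1{|u|}\le-Cm_{Q_0}+C_3 .
\]
Finally $-m_{Q_0}\le C(C_2-m_{x_0}(r_0))$ by \eqref{eq:chain}. We conclude by summing over the cubes $Q_0$ that meet $B_{x_0}(r_0)$, whose total volume is at most $C\vol B_{x_0}(r_0)$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

We first fix the constants. Near the centre of a tame chart, (R1) and (R3) hold with a dimensional constant, by the De Giorgi--Nash--Moser estimates in the chart and by \eqref{eq:descend}. Choose $C_1=C_1(d)$ that serves for these and for Proposition \ref{prop:mono}(i). Take $A$ from Proposition \ref{prop:log}, then $\delta'$ and $C_2$ from Proposition \ref{prop:mono}(i), and finally $\delta$ from Proposition \ref{prop:tame}. Define
\[
r(x)=10^{-4}\sup\{\rho\le1:M\text{ has a $\delta'$-tame chart of radius $\rho$ at }x\}.
\]
Restricting charts to smaller balls shows that $r$ is $10^{-3}$-Lipschitz. It also shows that $(x,r_0)$ is regular, with these dimensional constants, whenever $r_0\le r(x)$.

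In all three theorems, (R1) and (R3) hold uniformly at small scales. For Theorem \ref{thm:main} this is because $r$ is bounded below. For the other two it follows from the lower Ricci bound, by the Bishop--Gromov, Cheng--Yau and Li--Schoen inequalities. As $M$ is a geodesic space, volume doubling then holds at all bounded scales. In particular, by a covering argument, an $(R,\eps)$-thick set with $R<1$ is $(2,c\eps)$-thick. We may thus assume that $R\ge1$.

For a nonzero $u\in\Ran\Pi_\Lambda$, the function
\[
w(\cdot,t)=\cosh\big(t\sqrt{-\Delta_g}\big)u
\]
is harmonic on $M\times\R$, even in $t$, and satisfies $\|w(\cdot,t)\|\le e^{\Lambda|t|}\|u\|$. Put $R'=10R+10$ and $\mathcal W_x=\sup_{\BB_x(R')}|w|$. Let $\mathbf Y$ be a maximal $R$-separated subset of $M$. The balls $B_x(R)$, $x\in\mathbf Y$, cover $M$, and the balls $B_x(R'+1)$ have bounded overlap. The mean value inequality gives
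\begin{equation}\label{eq:sumW}
\sum_{x\in\mathbf Y}\vol B_x(R)\,\mathcal W_x^2\le Ce^{2(R'+1)\Lambda}\|u\|^2 .
\end{equation}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:main}, and of Theorem \ref{thm:rate}]
In Theorem \ref{thm:main}, Proposition \ref{prop:tame} shows that every pair $(x,r_0)$ is regular, with $r_0=c(d)\min(\rho,1)$. In Theorem \ref{thm:rate}, Proposition \ref{prop:mono}(ii) shows the same with $r_0=1/100$, with $C_1=C_1(d,\kappa)$, and with the corresponding $A$. Below, $C$ depends only on $C_1,r_0,R$, while $C_3$ may also depend on $C_2$.

Fix $x\in\mathbf Y$, write $B=B_x(R)$, and normalise $\mathcal W_x=1$. For $y,z\in B$, iterating \eqref{eq:chain} along a path through $x$ gives
\[
-m_y(r_0)\le C\big(C_2+\log(1/|u(z)|)\big).
\]
Cover $B$ by at most $C$ balls $B_y(r_0)$ with $y\in B$. Proposition \ref{prop:log} yields
\[
\fint_B\log\frac1{|u|}\le C\log\frac1{|u(z)|}+C_3\qquad(z\in B).
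\]
The integrand is nonnegative. By Jensen's inequality and \eqref{thick},
\[
-\frac12\log\fint_{\omega\cap B}u^2\le\fint_{\omega\cap B}\log\frac1{|u|}\le\frac1\eps\Big(C\log\frac1{|u(z)|}+C_3\Big).
\]
Put $\theta=\eps/C$. Solve for $|u(z)|$, undo the normalisation, and integrate in $z$. Since $\eps^{-\theta}\le e$, we obtain
\[
\int_Bu^2\le C_3\Big(\int_{\omega\cap B}u^2\Big)^\theta\big(\vol B\cdot\mathcal W_x^2\big)^{1-\theta}.
\]
Now sum over $x\in\mathbf Y$, using H\"older's inequality and \eqref{eq:sumW}:
\[
\|u\|\le C_3\|u\|_{L^2(\omega)}^\theta\big(e^{(R'+1)\Lambda}\|u\|\big)^{1-\theta}.
\]
Hence $\|u\|\le C_3^{1/\theta}e^{(R'+1)\Lambda/\theta}\|u\|_{L^2(\omega)}$, which is the estimate claimed in both theorems. When $\kappa=0$, rescaling to $R=1$ gives $C_0=C(d)R$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:noncollapsed}]
Here $c,C,b$ depend only on $d,\kappa,v$, and $C_R$ may also depend on $R$ and $\eps$.

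We use the quantitative stratification theorem of Cheeger and Naber \cite[\S1]{CN}, combined with volume convergence and the absence of singularities of codimension one \cite{CC2}. It implies the following for $0<\alpha,t\le1$: the points $z\in B_y(t)$ at which $\vol B_z(\alpha t)<(1-\delta)v_d(\alpha t)^d$ fill a proportion at most $C\alpha^{3/2}$ of $B_y(t)$. By Proposition \ref{prop:tame},
\begin{equation}\label{eq:sing}
\vol\{z\in B_y(t):r(z)<\alpha t\}\le C\alpha^{3/2}\vol B_y(t).
\end{equation}
In particular $\fint_{B_y(t)}1/r\le C/t$ for $t\le1$.

Fix $x\in\mathbf Y$, write $B=B_x(R)$, and normalise $\mathcal W_x=1$. Let $\mathfrak d$ be the length distance of the metric $r^{-2}g$ on $B_x(R'-2)$, and let $y,z\in B_x(R+1)$. The segment inequality \cite[Theorem 2.11]{CC1} bounds the mean of $\int_\gamma1/r$, over minimising geodesics $\gamma$ between two points of a ball of bounded radius $t$, by a constant times $t$ times the mean of $1/r$ on the doubled ball. So the mean of $\mathfrak d$ on $B_y(t)\times B_y(2t)$ is at most $C$ for $t\le1$, and its mean on $B_y(1)\times B_z(1)$ is at most $C_R$. Also $\mathfrak d(y,\cdot)\le2$ on $B_y(r(y))$. Averaging the triangle inequality over dyadic values of $t$ gives
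\[
\mathfrak d(y,z)\le C\log\frac1{r(y)r(z)}+C_R .
\]

Put $\ell(y)=1-m_y(r(y))$. By \eqref{eq:chain}, $\ell(y')\le C\ell(y)$ whenever $\dist(y,y')\le r(y)/2$. Following a path which almost realises $\mathfrak d(y,z)$, we get
\begin{equation}\label{eq:ell}
\ell(y)\le e^{C(1+\mathfrak d(y,z))}\ell(z)\le C_R\big(r(y)r(z)\big)^{-b}\Big(1+\log\frac1{|u(z)|}\Big).
\end{equation}

By \eqref{eq:sing}, for $C_R$ large the set $G=\{y\in B:r(y)\ge1/C_R\}$ satisfies $\vol(\omega\cap G)\ge\frac\eps2\vol B$. Cover $G$ by a bounded number of balls $B_y(r(y))$ with $y\in G$. Let $0<s\le1$, and let $z\in B_x(R+1)$ satisfy $r(z)\ge cs$. Proposition \ref{prop:log} and \eqref{eq:ell} give
\[
\fint_{\omega\cap G}\log\frac1{|u|}\le\frac1\theta\Big(1+\log\frac1{|u(z)|}\Big),\qquad\theta=\frac{s^b}{C_R}.
\]
By Jensen's inequality, $|u(z)|\le e\,(\fint_{\omega\cap G}u^2)^{\theta/2}$. If $c$ is small, \eqref{eq:sing} shows that every point of $B$ lies within $s$ of such a point $z$. Undoing the normalisation, we obtain
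\begin{equation}\label{eq:localB}
\int_Bu^2\le C_R\Big(\int_{\omega\cap B}u^2\Big)^\theta\big(\vol B\cdot\mathcal W_x^2\big)^{1-\theta}+C_Rs^2\sup_{B_x(R+1)}|\nabla u|^2 .
\end{equation}

Apply the gradient estimate and the mean value inequality to $w$ on balls of radius $(1+\Lambda)^{-1}$. By noncollapsing and bounded overlap,
\[
\sum_{x\in\mathbf Y}\sup_{B_x(R+1)}|\nabla u|^2\le C_R(1+\Lambda)^{d+2}\|u\|^2 .
\]
Choose $s=(1+\Lambda)^{-(d+2)/2}/C_R$ with $C_R$ large. When \eqref{eq:localB} is summed over $\mathbf Y$, the gradient terms can then be absorbed. As before, H\"older's inequality and \eqref{eq:sumW} give
\[
\|u\|\le\big(C_Re^{(R'+1)\Lambda}\big)^{1/\theta}\|u\|_{L^2(\omega)}.
\]
This is \eqref{spec} with $a=1+b(d+2)/2$.
\end{proof}

It remains to prove that thickness is necessary. The result of \cite{DR} assumes a lower Ricci bound and observability, so we give an argument that covers all our cases. Its hypothesis follows from \eqref{spec} for any $a$, with $T=0$, and also from \eqref{obs}.

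\begin{lemma}\label{lem:necessity}
Let $M$ be as in Theorem \ref{thm:main} or Theorem \ref{thm:noncollapsed}, and let $T\ge0$. Assume that for every $\Lambda$ there is $C_\Lambda$ such that
\[
\|u\|\le C_\Lambda\sup_{0\le t\le T}\|e^{t\Delta_g}u\|_{L^2(\omega)}\qquad(u\in\Ran\Pi_\Lambda).
\]
Then $\omega$ is thick.
\end{lemma}

\begin{proof}
Let $f$ be the function $(1-d_x)_+$, normalised in $L^2$. By volume doubling, $\|\nabla f\|\le\Lambda_0$ with $\Lambda_0$ independent of $x$. Let $\Lambda=3\Lambda_0$. Choose an even function $\zeta\in C_c^\infty((-\Lambda,\Lambda);[0,1])$ which equals $1$ on $[-2\Lambda_0,2\Lambda_0]$. Put $\zeta_t(\lambda)=e^{-t\lambda^2}\zeta(\lambda)$ and $u_t=\zeta_t(\sqrt{-\Delta_g})f$. Then $u_0\in\Ran\Pi_\Lambda$ and $\|u_0\|\ge1/2$.

By finite speed of propagation for the wave equation,
\[
\|u_t\|_{L^2(M\setminus B_x(R))}\le\int_{|s|\ge R-1}|\widehat{\zeta_t}(s)|\,ds .
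\]
Fix $R$, independent of $x$, such that this is at most $1/(4C_\Lambda)$ for $0\le t\le T$. The hypothesis then gives $\sup_t\|u_t\|_{L^2(\omega\cap B_x(R))}\ge1/(4C_\Lambda)$.

On the other hand, apply the mean value inequality to the harmonic extension of $u_t$. Together with volume doubling, it gives $u_t^2\le C/\vol B_x(R)$ on $B_x(R)$, with $C$ independent of $x$ and $t$. Comparing these two bounds proves \eqref{thick}.
\end{proof}

\begin{thebibliography}{WWZZ}

\bibitem[And]{And} M. T. Anderson, \emph{Convergence and rigidity of manifolds under Ricci curvature bounds}, Invent. Math. 102 (1990).

\bibitem[BE]{BE} S. Bubeck and R. Eldan, \emph{The entropic barrier: a simple and optimal universal self-concordant barrier}, arXiv:1412.1587.

\bibitem[BGP]{BGP} Yu. Burago, M. Gromov and G. Perelman, \emph{A. D. Alexandrov spaces with curvature bounded below}, Russian Math. Surveys 47 (1992).

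\bibitem[BM]{BM} N. Burq and I. Moyano, \emph{Propagation of smallness and control for heat equations}, J. Eur. Math. Soc. 25 (2023).

\bibitem[CC1]{CC1} J. Cheeger and T. H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996).

\bibitem[CC2]{CC2} J. Cheeger and T. H. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. 46 (1997).

\bibitem[CN]{CN} J. Cheeger and A. Naber, \emph{Lower bounds on Ricci curvature and quantitative behavior of singular sets}, Invent. Math. 191 (2013).

\bibitem[DLR]{DLR} A. Deleporte, J. Lagac\'e and M. Rouveyrol, \emph{Metric-uniform spectral inequality for the Laplacian on manifolds with bounded sectional curvature}, arXiv:2601.16176.

\bibitem[DR]{DR} A. Deleporte and M. Rouveyrol, \emph{Spectral estimates on hyperbolic surfaces and a necessary condition for observability of the heat semigroup on manifolds}, arXiv:2410.01323.

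\bibitem[DZ]{DZ} Q. Deng and X. Zhao, \emph{Failure of strong unique continuation for harmonic functions on RCD spaces}, arXiv:2204.13889.

\bibitem[EV]{EV} M. Egidi and I. Veseli\'c, \emph{Sharp geometric condition for null-controllability of the heat equation on $\R^d$ and consistent estimates on the control cost}, Arch. Math. 111 (2018).

\bibitem[GW]{GW} R. E. Greene and H. Wu, \emph{$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979).

\bibitem[HL]{HL} S. Honda and J. Lu, \emph{Gel'fand's inverse problem under Ricci curvature bounds}, arXiv:2602.14527.

\bibitem[H\"or]{Hor} L. H\"ormander, \emph{Linear partial differential operators}, Springer, 1963, Chapter VIII.

\bibitem[HKRX]{HKRX} H. Huang, L. Kong, X. Rong and S. Xu, \emph{Collapsed manifolds with Ricci bounded covering geometry}, Trans. Amer. Math. Soc. 373 (2020).

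\bibitem[Jos]{Jost} J. Jost, \emph{Harmonic mappings between Riemannian manifolds}, Proc. Centre Math. Anal. Austral. Nat. Univ. 4, 1984.

\bibitem[JK]{JK} J. Jost and H. Karcher, \emph{Geometrische Methoden zur Gewinnung von a-priori-Schranken f\"ur harmonische Abbildungen}, Manuscripta Math. 40 (1982).

\bibitem[KRS]{KRS} A. K\"aenm\"aki, T. Rajala and V. Suomala, \emph{Existence of doubling measures via generalised nested cubes}, Proc. Amer. Math. Soc. 140 (2012).

\bibitem[LL]{LL} C. Laurent and M. L\'eautaud, \emph{Observability of the heat equation, geometric constants in control theory, and a conjecture of Luc Miller}, Anal. PDE 14 (2021).

\bibitem[LR]{LR} G. Lebeau and L. Robbiano, \emph{Contr\^ole exact de l'\'equation de la chaleur}, Comm. Partial Differential Equations 20 (1995).

\bibitem[Log]{Log} A. Logunov, \emph{Nodal sets of Laplace eigenfunctions: polynomial upper estimates of the Hausdorff measure}, Ann. of Math. 187 (2018).

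\bibitem[LM]{LM} A. Logunov and E. Malinnikova, \emph{Quantitative propagation of smallness for solutions of elliptic equations}, Proceedings of the ICM, Rio de Janeiro, 2018.

\bibitem[LV]{LV} L. Lov\'asz and S. Vempala, \emph{The geometry of logconcave functions and sampling algorithms}, Random Structures Algorithms 30 (2007).

\bibitem[LN]{LN} A. Lytchak and K. Nagano, \emph{Geodesically complete spaces with an upper curvature bound}, Geom. Funct. Anal. 29 (2019).

\bibitem[Mil]{Mil} L. Miller, \emph{A direct Lebeau--Robbiano strategy for the observability of heat-like semigroups}, Discrete Contin. Dyn. Syst. Ser. B 14 (2010).

\bibitem[Per]{Per} G. Perelman, \emph{DC structure on Alexandrov space}, preprint, 1994.

\bibitem[RT]{RT} C. Rose and M. Tautenhahn, \emph{Unique continuation estimates on manifolds with Ricci curvature bounded below}, preprint, 2023.

\bibitem[WWZZ]{WWZZ} G. Wang, M. Wang, C. Zhang and Y. Zhang, \emph{Observable set, observability, interpolation inequality and spectral inequality for the heat equation in $\R^n$}, J. Math. Pures Appl. 126 (2019).

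\end{thebibliography}

\end{document}
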